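\documentclass[12pt,fleqn]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definitions}[lemma]{Definitions}

\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Fix}{Fix_{P,m}}
\newcommand{\Br}{Branch_{P,m}}
\let\subset\subseteq

\begin{document}

\title{Whittaker groups and Kummer coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a complete non-archimedean field of residue characteristic $\neq 2$, a Whittaker group is
given by the fixed points of $g+1$ involutions, and it uniformizes a hyperelliptic curve of
genus $g$. Van der Put and Top showed that, for every configuration $(P,m)$, the map
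$FB\colon \Fix\to\Br$ from fixed points to branch points is a rigid \'etale Galois covering
with group $\{\pm1\}^{d-1}$.

We give a short, direct proof. The map $FB$ has the same leading terms as a composition of
$g+1$ squaring maps, and a geometric series shows that the two maps differ by an automorphism
of $\Fix$. This also gives equations for the covering: it is obtained by extracting the square
roots of $d-1$ cross ratios of the branch points.
\end{abstract}

\maketitle

\section{\rm Introduction and Summary}

Whittaker's uniformization of complex hyperelliptic curves was carried over to
non-archimedean fields in \cite{P,G-vdP}. One starts with involutions $s_0,\dots,s_g$ of $\PP$
and ends with a double covering of $\PP$. Its $2g+2$ branch points are infinite products in
the $2g+2$ fixed points of the $s_i$. To uniformize a given curve one has to invert these
products. Kadziela \cite{Kad} did this by successive approximation for special positions of
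the fixed points. Kaya, Masdeu, M\"uller and van der Put \cite{KMMP} treat more general
positions by Hensel lifting. Yelton \cite{Yel1,Yel2} proved, for discretely valued fields, that
``optimal'' fixed points are in good position and have the same tree as their branch points,
and he determined how the lengths of the edges change.

The global structure of the map from fixed points to branch points is the main theorem of van
der Put and Top \cite[Theorem 5.8]{vdP-T}:
\begin{quote}
{\it Let $(P,m)$ be a configuration having $2^d$ fundamental domains. Then
$FB\colon\Fix\to\Br$ is a finite \'etale Galois covering of connected rigid spaces, and its
group is $\{\pm1\}^{d-1}$.}
\end{quote}
Their proof counts the fibres of $FB$ by going from the curve back to the group. It uses the
characterization of Mumford curves by their reduction, the Dyer--Scott description of
involutions of a free group, the semi-stable reduction of a hyperelliptic curve, fundamental
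domains in its universal covering, and a realization theorem for trees of groups. The proof
below needs none of these, because it only goes from the group to the curve. It takes from
\cite{vdP-T} the definitions and no results. The textbook facts that we quote are stated in
\S\ref{quoted}. The sections are arranged as follows.\\

\textit{Section~\ref{S2}} recalls the spaces $\Fix$ and $\Br$ and the number $d$, and expresses
them by means of the coordinates $t_i$ in which $s_i$ reads $t_i\mapsto -t_i$.

In \textit{Section~\ref{S3}}, a chain of nested disks shows both that restricted fixed points
are in good position and that only the elements $1,s_0,\dots,s_g$ contribute to the leading
term of a cross ratio of branch points. The method of nested disks is classical, see
\cite[Chapters I and IX]{G-vdP}. Writing theta functions as products of cross ratios follows
\cite{MD,MX}. Approximations of these products occur in \cite{Kad,Yel2,KMMP}, and an estimate
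by word length like ours is in \cite[\S6]{vdP-T}.

\textit{Section~\ref{S4}} contains the main new idea. Let $\kappa_i$ be the operation that
squares all $2g+2$ points in the coordinate $t_i$. Then
$\kappa=\kappa_g\circ\dots\circ\kappa_0$ has the same leading terms as $FB$, and $\kappa$ is
inverted by extracting $d-1$ square roots.

In \textit{Section~\ref{S5}} we write $FB=\kappa\circ\Psi$ with $\Psi$ close to the identity.
A geometric series inverts $\Psi$, and the theorem follows (Theorem~\ref{main}). Expanding in
the small operator $\Psi^*-1$ is a familiar device, see for instance \cite{Po}. The plan of
deducing the theorem from an approximation of $FB$ is that of \cite[\S\S8--9]{vdP-T}, where it
is carried out for individual configurations of genus 2 and 3. The map $\kappa$ replaces those
computations for all configurations at once.

\textit{Section~\ref{S6}} compares our formulas with these examples. It is not needed for the
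proof.

\section{\rm Whittaker groups, cross ratios, configurations}\label{S2}

\subsection{\rm Notation and quoted results}\label{quoted}
The field $K$ is complete for a non-trivial non-archimedean absolute value, and its residue
field $k$ has characteristic $\neq2$. Rigid spaces and morphisms are defined over $K$. Points
are taken in a completed algebraic closure $C$ of $K$. We use that a function on an affinoid
attains its maximal absolute value, and that a reduced affinoid algebra is complete for the
supremum norm \cite[6.2.1 and 6.2.4]{BGR}.

For $\alpha,\beta\in C^*$ write $\alpha\sim\beta$ if $|\alpha/\beta-1|<1$. This equivalence
relation respects products, and $\alpha\not\sim-\alpha$. Two elementary rules are used
throughout.
\begin{itemize}
\item[(A)] If $\alpha\not\sim-\beta$, then $|\alpha+\beta|=\max(|\alpha|,|\beta|)$. Hence the
class of $\alpha+\beta$ depends only on the classes of $\alpha$ and $\beta$.
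\item[(B)] If $u,v$ are invertible functions on a rigid space and $u\sim v^2$ at every point,
then there is a unique analytic function $y$ with $y^2=u$ and $y\sim v$ at every point.
\end{itemize}
In (B) one takes $y=v\cdot(u/v^2)^{1/2}$. The binomial series has coefficients in
$\mathbb{Z}[1/2]$, and it converges on each affinoid by the maximum principle.

The cross ratio is
\[(x,y;z,w)=\frac{(x-z)(y-w)}{(x-w)(y-z)},\]
where factors containing $\infty$ are omitted. It is invariant under $PGL_2$.

A {\it limit point} of a subgroup of $PGL_2(C)$ is a point $\lim\gamma_nz$ with distinct
$\gamma_n$ in the group. The other points form the set $\Omega$ of {\it ordinary points}. The
group is {\it discontinuous} if $\Omega\neq\emptyset$ and all orbits have compact closure. From
\cite[Chapters II and III]{G-vdP} we quote the construction of Mumford curves over $C$:
\begin{quote}
{\it Let $W$ be discontinuous and free of rank $g$. Then $\Omega\to\Omega/W$ is a local
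isomorphism onto a smooth connected projective curve of genus $g$. For $y,z,w\in\Omega$ with
$y\notin Wz\cup Ww$, the product $\prod_{\gamma\in W}(x,y;\gamma z,\gamma w)$ converges to a
meromorphic function of $x\in\Omega$, whose divisor is the sum of the divisors of the factors.}
\end{quote}

\subsection{\rm Fixed points and branch points}
Let $g\geq2$, let $\BB$ be the set of symbols $\{a_0,b_0,\dots,a_g,b_g\}$, and let $\MM$ be
the space of injective maps $M\colon\BB\to\PP$ modulo $PGL_2$. When $M$ is understood, we write
$p$ for $M(p)$. Let $s_i$ be the involution with fixed points $a_i,b_i$. One says that $M$ is
in {\it good position} if $\Gamma=\langle s_0,\dots,s_g\rangle$ is discontinuous and is the
free product of the groups $\langle s_i\rangle$. The words of even length then form a free
group $W$ of rank $g$ with the same ordinary points. The {\it Whittaker curve} $X=\Omega/W$ is
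a double covering of $\Omega/\Gamma\cong\PP$, and its branch locus is
\[FB(M)\colon\ \BB\xrightarrow{\ M\ }\Omega\longrightarrow\Omega/\Gamma\cong\PP .\]
For the $M$ that concern us, these last assertions are proved again in Section~\ref{S3}.

Put $\BB_i=\BB\setminus\{a_i,b_i\}$ and fix a symbol $e_i\in\BB_i$. The coordinate
$t_i(z)=(z,e_i;a_i,b_i)$ sends $a_i,b_i,e_i$ to $0,\infty,1$ and satisfies
$t_i\circ s_i=-t_i$. For $p\in\BB_i$, the value $t_{i,p}:=t_i(p)$ is an invertible function on
$\MM$. For each fixed $i$, the $t_{i,p}$ with $p\neq e_i$ identify $\MM$ with the space of
$(2g-1)$-tuples of distinct elements $\neq0,1$.

Any four distinct symbols define an invertible function $c=(p,q;u,v)$ on $\MM$, again called a
{\it cross ratio}. Write $M\sim M'$ if $c(M)\sim c(M')$ for all cross ratios $c$. By a
{\it difference} we mean a function $\ell=t_0(p)-t_0(q)$ with distinct
$p,q\in\BB\setminus\{b_0\}$. Cross ratios are quotients of products of differences. Conversely,
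$t_0(p)-t_0(a_0)=t_{0,p}$ and $t_0(p)-t_0(q)=t_{0,p}\cdot(q,a_0;p,b_0)$ for $p,q\in\BB_0$.
Therefore
\begin{equation}\label{diff}
M\sim M'\iff \ell(M)\sim\ell(M')\ \text{ for all differences }\ell .
\end{equation}

\subsection{\rm Configurations}
The {\it type} $(P,m)$ of $M\in\MM$ consists of the dual tree $P$ of the minimal reduction of
$\PP$ separating $M(\BB)$, and the map $m$ sending a symbol to the vertex whose line contains
its image. It is computed as follows. Put one of the points at $\infty$, and call a non-empty
subset of the other points a {\it cluster} if it is cut out by a disk. The vertices of $P$ are
the clusters with at least two elements. Each of them, except the largest, is joined to the
smallest cluster properly containing it. Further, $m(p)$ is the smallest vertex containing $p$,
and $m(\infty)$ is the largest vertex. So the type depends only on which inequalities
$|p-q|<|p-r|$ hold among the finite points. By \eqref{diff}, $M\sim M'$ implies that $M$ and
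$M'$ have the same type.

\begin{definitions}\label{defs} (See \cite[\S4 and Definitions 5.1]{vdP-T}.)\\
(1). A type $(P,m)$ is a {\it configuration} if the paths $\Lambda_i\subset P$ from $m(a_i)$ to
$m(b_i)$ are pairwise disjoint. The vertices and edges on these paths are called {\it odd}, the
others {\it even}. The subspace $\Br\subset\MM$ consists of the maps of type $(P,m)$.

(In \cite{vdP-T} an edge is odd if it cuts $\BB$ into two parts of odd size, and the conditions
imposed there say that at each vertex the number of symbols plus odd edges is 0 or 2. The odd
part of $P$ then consists of $g+1$ disjoint paths, and the pairs are the symbols at their
ends.)\\
(2). On the line $L$ of a vertex of $\Lambda_i$, the points $a_i,b_i$ have distinct
projections. Let $s_L$ be the involution of $L$ fixing these two points. A map $M\in\Br$ is
{\it restricted} if, for every such $L$, the set of the remaining nodes on $L$ is disjoint from
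its image under $s_L$. The restricted maps form the subspace $\Fix$.\\
(3). Let $\overline{X}^d$ be the graph consisting of two copies of $P$ glued along
$\bigcup\Lambda_i$. It is the dual graph of the reduction of the double covering of $\PP$
branched in $\BB$, since that covering splits precisely over the even vertices and edges. The
{\it fundamental domains} for $(P,m)$ are by construction indexed by the subtrees of
$\overline{X}^d$ that map isomorphically onto $P$. Only their number matters here.
\end{definitions}

From now on a configuration $(P,m)$ is fixed, and $P$ is seen as a topological space. The
connected components of $P\setminus\Lambda_i$ divide $\BB_i$ into non-empty subsets, the
{\it $i$-blocks}. Let $n_i$ be their number. For $j\neq i$, the symbols $a_j,b_j$ lie in the
same $i$-block.

In the coordinate $t_i$, the vertices of $\Lambda_i$ are those containing $0$, so the
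$i$-blocks are the maximal clusters not containing $0$. The maximal disks not containing $0$
are the classes for $\sim$. Thus on $\Br$ one has
\begin{equation}\label{block}
t_{i,p}\sim t_{i,q}\iff p\text{ and }q\text{ lie in the same $i$-block}.
\end{equation}
The remaining nodes in Definitions~\ref{defs}\,(2) correspond to the classes of the $t_{i,p}$,
and $s_L$ changes their sign. Hence $M\in\Br$ is restricted if and only if, for every $i$, it
satisfies
\begin{equation}\tag{$R_i$}
t_{i,p}\not\sim-t_{i,q}\quad\text{for all }p,q\in\BB_i .
\end{equation}

\begin{lemma}\label{count}
The number of fundamental domains is $2^d$, where $d-1=\sum_{i=0}^g(n_i-1)$.
\end{lemma}
\begin{proof}
A continuous section of $\overline{X}^d\to P$ is a choice of one of the two copies over each
connected component of $P\setminus\bigcup\Lambda_i$. Remove the paths from $P$ one at a time.
Removing $\Lambda_i$ replaces one component by $n_i$ components.
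\end{proof}

\begin{lemma}\label{space}
$\Fix$ and $\Br$ are geometrically connected admissible open subspaces of $\MM$. The space
$\Fix$ has an admissible covering by an increasing sequence of reduced affinoids $U$ such that
$M\in U$ and $M'\sim M$ imply $M'\in U$.
\end{lemma}
\begin{proof}
We use the usual coordinates attached to a tree. Put $b_0=\infty$, order the symbols, and
represent each cluster prescribed by $(P,m)$ by its first symbol. For a vertex $v$, let
$p_0,\dots,p_r$ be the representatives of its maximal proper subclusters, in order. Put
\[\ell_v=p_1-p_0,\qquad \xi_{v,h}=(p_h-p_0)/\ell_v\quad(2\leq h\leq r),\qquad
\lambda_v=\ell_v/\ell_{v'},\]
where $v'$ is the vertex directly above $v$, if there is one. Working downwards from the
largest cluster, one recovers the points up to an affine map as polynomials in $\lambda,\xi$.
So $(\lambda,\xi)$ is an open immersion of $\MM$ into affine space.

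The type is $(P,m)$ if and only if $0<|\lambda_v|<1$, $|\xi_{v,h}|\leq1$, and for each $v$ the
residues $0,1,\bar\xi_{v,2},\dots,\bar\xi_{v,r}$ are distinct. These residues and $\infty$ are
the nodes and marked points on the line of $v$. ``Restricted'' says that certain cross ratios
of four of them differ from $-1$, and such a cross ratio is a non-constant function of
$\bar\xi$. Hence each of the two spaces is a product of punctured open disks with an affinoid
$\{|\xi|\leq1,\ |f(\xi)|=1\}$, where $f$ is a polynomial with non-zero reduction
$\bar f\in k[\xi]$. This affinoid is geometrically connected, since its reduction
$k[\xi,1/\bar f]$ is geometrically integral. The first statement follows.

Choose $\pi\in K$ with $0<|\pi|<1$. The affinoids in $\Fix$ given by
$|\pi|^n\leq|\lambda_v|\leq|\pi|^{1/n}$ have the required property, since by \eqref{diff} the
relation $\sim$ preserves all $|\lambda_v|$ and $\bar\xi_{v,h}$.
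\end{proof}

\section{\rm Good position and the leading term of \texorpdfstring{$FB$}{FB}}\label{S3}

For $M\in\Fix$ put $\rho=\rho(M)=\max_{i\neq j}|t_{i,a_j}/t_{i,b_j}-1|$. By \eqref{block} one
has $\rho<1$.

\begin{lemma}\label{disks}
Every $M\in\Fix$ is in good position, and $M(\BB)\subset\Omega$. If $\gamma$ is a reduced word
of length $n\geq2$ in $s_0,\dots,s_g$, then $\gamma M(\BB)\cap M(\BB)=\emptyset$ and
\[|(p,q;\gamma u,\gamma v)-1|\leq\rho^{\,n-1}\quad\text{for all distinct }p,q,u,v\in\BB .\]
\end{lemma}
\begin{proof}
For $i\neq j$ define
\[U_{ij}=\{z\mid t_i(z)\sim t_i(b_j)\},\qquad E_{ij}=\PP\setminus U_{ji},\qquad
\text{and put}\quad D=\PP\setminus\bigcup_{i\neq j}s_iU_{ij}.\]
In the coordinate $t_i$ one has $t_j(z)/t_j(b_i)=(z-a_j)/(z-b_j)$, and so
\[U_{ij}=\{|z-b_j|<|b_j|\},\qquad E_{ij}=\{|z-b_j|\leq|a_j-b_j|\}.\]
Thus $E_{ij}\subset U_{ij}$ are disks whose radii have ratio $\leq\rho$. The conditions
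$(R_i)$ give $M(\BB)\subset D$. Moreover
\begin{equation}\label{ping}
s_jD\subset E_{ij}\quad\text{and}\quad s_jU_{jh}\subset E_{ij}\qquad\text{for }i,h\neq j,
\end{equation}
the first by the definition of $D$ and the second by $(R_j)$.

For a reduced word $\gamma=s_{i_1}\cdots s_{i_n}$ with $n\geq2$, let
$E_\gamma\subset U_\gamma$ be the images of $E_{i_{n-1}i_n}\subset U_{i_{n-1}i_n}$ under
$s_{i_1}\cdots s_{i_{n-1}}$. Write $\gamma_h=s_{i_1}\cdots s_{i_h}$. Then \eqref{ping} yields
the chain
\[\gamma D\subset E_{\gamma_n}\subset U_{\gamma_n}\subset E_{\gamma_{n-1}}\subset\dots
\subset E_{\gamma_2}\subset U_{\gamma_2}\subset\PP\setminus D .\]
In particular $\gamma D\cap D=\emptyset$. So $\gamma\neq1$, and $\Gamma$ is the free product of
the $\langle s_i\rangle$.

Choose a coordinate with $q=\infty$. Since $q\in D$, no disk of the chain contains $\infty$. A
M\"obius transformation without a pole in a disk multiplies all distances in that disk by the
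same constant. So each inclusion $E_{\gamma_h}\subset U_{\gamma_h}$ has ratio of radii
$\leq\rho$. If $r$ is the radius of $U_{\gamma_2}$, we find
$|\gamma u-\gamma v|\leq\rho^{n-1}r$ and $|p-\gamma v|\geq r$. This proves the estimate, because
$(p,\infty;\gamma u,\gamma v)-1=(\gamma v-\gamma u)/(p-\gamma v)$.

It remains to prove discontinuity. Let $\mathcal{L}_n$ be the union of the finitely many disks
$U_\gamma$ with $\gamma$ of length $n$. Their radii tend to $0$ as $n\to\infty$, and
$\mathcal{L}_n$ contains $\gamma D$ for all $\gamma$ of length $\geq n$. It also contains every
$z\notin\Gamma D$. Indeed, $\mathcal{L}_2=\PP\setminus D$. Suppose $z\in\delta U_{ij}$, with
$\delta$ reduced of length $n-1$ and ending in $s_i$. Then $\delta^{-1}z$ is not in $D$, so it
lies in some $s_hU_{hl}$, and $h\neq i$ by $(R_i)$. Thus
$z\in\delta s_hU_{hl}\subset\mathcal{L}_{n+1}$.

Consequently, for any $z\in\PP$ and any $n$, one has $\gamma z\in\mathcal{L}_n$ for all but
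finitely many $\gamma$. So every orbit is totally bounded and has compact closure, and all
limit points lie in the closed set $\mathcal{L}_2$. Hence $D\subset\Omega$.
\end{proof}

For a cross ratio $c=(p,q;u,v)$ we put $c_i:=(p,q;s_iu,s_iv)$.

\begin{proposition}\label{leading}
$FB\colon\Fix\to\MM$ is a morphism of rigid spaces over $K$. For every cross ratio $c$ one has
\[c(FB(M))\sim c(M)\,c_0(M)\cdots c_g(M).\]
\end{proposition}
\begin{proof}
Suppose $\gamma p=q$ with $p,q\in\BB$ and $\gamma\neq1$. Then $\gamma$ is some $s_i$ by
Lemma~\ref{disks}, and $p=q\in\{a_i,b_i\}$ by $(R_i)$. So the $2g+2$ fixed points lie in
distinct orbits and have stabilizers of order two. They give $2g+2$ branch points of
$\Omega/W\to\Omega/\Gamma$, and by Hurwitz' formula there are no others.

Let $c=(p,q;u,v)$. Since $\Gamma=W\cup Ws_0$, the product
$\theta(x)=\prod_{\gamma\in\Gamma}(x,q;\gamma u,\gamma v)$ is a meromorphic function on
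$\Omega$. Its divisor consists of double zeros on $\Gamma u$ and double poles on $\Gamma v$.
Applying $s_i$ to both $x$ and $x'$ permutes the factors of
$\theta(x)/\theta(x')=\prod_\gamma(x,x';\gamma u,\gamma v)$. So $\theta\circ s_i$ is a constant
multiple of $\theta$. The constant is $1$, because the expansion of $\theta$ at $a_i$ starts
with an even power of $t_i$. Thus $\theta$ is a function on the curve $\Omega/\Gamma$ with a
single, simple pole, that is, an isomorphism with $\PP$. It sends $u,v,q$ to $0,\infty,1$, and
therefore
\begin{equation}\label{product}
c(FB(M))=\theta(p)=\prod_{\gamma\in\Gamma}(p,q;\gamma u,\gamma v).
\end{equation}
By Lemma~\ref{disks}, the factors with $\gamma\notin\{1,s_0,\dots,s_g\}$ have product $\sim1$.

Now let $M$ vary. Each factor of \eqref{product} is a rational function on $\MM$, defined over
$K$. It is regular on $\Fix$, since there $\gamma u,\gamma v\notin\{p,q\}$. On an affinoid in
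$\Fix$ the maximum of $\rho$ is $<1$, so the product converges uniformly. In particular the
coordinates $t_{0,p}\circ FB$ of $FB$ are analytic.
\end{proof}

\section{\rm Squaring maps}\label{S4}

Suppose that $M\in\MM$ satisfies $(R_i)$. Then the map $p\mapsto t_i(p)^2$ is injective on
$\BB$. It defines a point $\kappa_i(M)\in\MM$ with $t_{i,p}(\kappa_iM)=t_{i,p}(M)^2$.

\begin{lemma}\label{square}
Let $M\in\MM$ satisfy $(R_i)$ and let $c$ be a cross ratio.
\begin{itemize}
\item[{\rm (1)}] $\kappa_iM$ has the same type as $M$, and $c(\kappa_iM)=c(M)\,c_i(M)$.
\item[{\rm (2)}] If $t_{i,p}(M')\sim t_{i,p}(M)$ for all $p\in\BB_i$, then $M'$ satisfies
$(R_i)$ and $c_i(M')\sim c_i(M)$.
\item[{\rm (3)}] If $M\in\Br$, then $t_{j,p}(\kappa_iM)\sim t_{j,p}(M)$ for all $j\neq i$ and
$p\in\BB_j$.
\end{itemize}
\end{lemma}
\begin{proof}
Use the coordinate $t_i$. For finite points $p,q$ of $M$, rule (A) gives
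\[|p^2-q^2|=|p-q|\cdot\max(|p|,|q|)=|p-q|\cdot\max(|p|,|p-q|).\]
For fixed $p$ this is a strictly increasing function of $|p-q|$. So the type is preserved. For
$c=(p,q;u,v)$ one has, omitting factors that contain $\infty$,
\[c_i=\frac{(p+u)(q+v)}{(p+v)(q+u)},\qquad\text{and so}\qquad c\cdot c_i=(p^2,q^2;u^2,v^2).\]
This proves (1), and (2) follows by applying (A) to the four sums. For (3) we may assume
$p\neq e_j$ and take $c=t_{j,p}=(p,e_j;a_j,b_j)$. Then $u\sim v$ by \eqref{block}, so
$c_i\sim1$ by (A).
\end{proof}

For each $i$, choose one symbol $p$ in every $i$-block not containing $e_i$. Let $I$ be the set
of the resulting pairs $(i,p)$. By Lemma~\ref{count} it has $d-1$ elements. Define
\[Y=\{(N,(y_{i,p})_{(i,p)\in I})\mid N\in\Br,\ \ y_{i,p}^2=t_{i,p}(N)\}.\]
Since $2$ and the $t_{i,p}$ are invertible, $Y\to\Br$ is a finite \'etale torsor under the group
$\{\pm1\}^{I}$ of sign changes.

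\begin{proposition}\label{kummer}
The composition $\kappa=\kappa_g\circ\dots\circ\kappa_0$ is a morphism $\Fix\to\Br$. For
$M\in\Fix$ and every cross ratio $c$ one has
\begin{equation}\label{kappa}
c(\kappa M)\sim c(M)\,c_0(M)\cdots c_g(M)\qquad\text{and}\qquad
t_{i,p}(\kappa M)\sim t_{i,p}(M)^2 .
\end{equation}
The lift $\tilde\kappa\colon\Fix\to Y$ of $\kappa$, defined by $y_{i,p}\sim t_{i,p}(M)$, is an
isomorphism.
\end{proposition}
\begin{proof}
Put $M_0=M$ and $M_{i+1}=\kappa_iM_i$. By Lemma~\ref{square} and induction, $M_i$ lies in
$\Br$, and for $j\geq i$ it satisfies $t_{j,p}(M_i)\sim t_{j,p}(M)$ and $(R_j)$. So $\kappa$ is
defined, and $c(\kappa M)=c(M)\prod c_i(M_i)\sim c(M)\prod c_i(M)$. The function $t_{i,p}$ is
squared by $\kappa_i$ and keeps its class under the other $\kappa_j$. This proves
\eqref{kappa}.

For $0\leq i\leq g+1$, let $Y_i$ be the space of pairs $(M,y)$, where $M\in\Br$ satisfies
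$(R_j)$ for all $j\geq i$, and $y$ consists of square roots $y_{j,p}$ of $t_{j,p}(M)$ for the
$(j,p)\in I$ with $j<i$. Then $Y_0=\Fix$ and $Y_{g+1}=Y$. Define $Y_i\to Y_{i+1}$,
$(M,y)\mapsto(N,y')$, by
\[N=\kappa_iM,\qquad y'_{i,p}=t_{i,p}(M),\qquad y'_{j,p}\sim y_{j,p}\ \text{ for }j<i .\]
This is a morphism by Lemma~\ref{square} and (B). The composition of these morphisms is
$\tilde\kappa$, so it suffices to invert each of them.

Let $(N,y')\in Y_{i+1}$ and put $y'_{i,e_i}=1$. For $q\in\BB_i$, let $p$ be the chosen symbol
(or $e_i$) in the $i$-block of $q$. By \eqref{block}, a preimage $(M,y)$ must satisfy
\[t_{i,q}(M)^2=t_{i,q}(N),\qquad t_{i,q}(M)\sim y'_{i,p}.\]
Since $t_{i,q}(N)\sim(y'_{i,p})^2$, rule (B) shows that these conditions define a unique
$M\in\MM$, depending analytically on $(N,y')$. It satisfies $(R_i)$: for $q,r$ in the same
block $t_{i,q}(M)\sim t_{i,r}(M)$, and for $q,r$ in different blocks even the squares of these
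two values are inequivalent. Hence $\kappa_iM=N$. By Lemma~\ref{square}, $M$ has type $(P,m)$
and $t_{j,q}(M)\sim t_{j,q}(N)$ for $j\neq i$. So $M$ satisfies $(R_j)$ for $j>i$, and for
$j<i$ rule (B) recovers $y_{j,p}$ from $y'_{j,p}$, uniquely and analytically.
\end{proof}

\section{\rm The map \texorpdfstring{$FB$}{FB} as a Kummer covering}\label{S5}

\begin{lemma}\label{neumann}
A morphism $\Psi\colon\Fix\to\Fix$ with $\Psi(M)\sim M$ for all $M$ is an automorphism.
\end{lemma}
\begin{proof}
Let $U$ be one of the affinoids of Lemma~\ref{space}. Then $\Psi(U)\subset U$, and it suffices
to show that $\Psi^*$ is bijective on $O(U)$. By \eqref{diff} and the maximum principle there
is an $\epsilon\in|C^*|$, $\epsilon<1$, such that
\[|\ell(\Psi M)-\ell(M)|<\epsilon\,|\ell(M)|\quad
\text{for all }M\in U\text{ and all differences }\ell .\]
Fix $M\in U$. In the coordinates $t_{0,p}$, consider the line $M_\tau=M+\tau(\Psi M-M)$. The
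differences are affine functions of these coordinates, so $\ell(M_\tau)\sim\ell(M)$ for
$|\tau|\leq1/\epsilon$. For these $\tau$ one therefore has $M_\tau\in\MM$ and $M_\tau\sim M$,
and so $M_\tau\in U$.

Let $f\in O(U)$ have supremum norm $\|f\|$. Then $f(M_\tau)=\sum f_n\tau^n$ is analytic and
bounded by $\|f\|$ on the disk $|\tau|\leq1/\epsilon$. Thus $|f_n|\leq\epsilon^n\|f\|$, and
\[|f(\Psi M)-f(M)|=\Big|\sum_{n\geq1}f_n\Big|\leq\epsilon\,\|f\| .\]
So the operator $1-\Psi^*$ on the Banach space $O(U)$ has norm $\leq\epsilon$, and
$\sum_{n\geq0}(1-\Psi^*)^n$ is an inverse of $\Psi^*$.
\end{proof}

\begin{theorem}\label{main}
Let $(P,m)$ be a configuration having $2^d$ fundamental domains. Then $FB$ maps $\Fix$ to $\Br$
and lifts to an isomorphism $\Fix\to Y$. In particular, $FB\colon\Fix\to\Br$ is a finite
\'etale Galois covering of connected rigid spaces over $K$, with Galois group
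$\{\pm1\}^{d-1}$.
\end{theorem}
\begin{proof}
By Proposition~\ref{leading} and \eqref{kappa} one has $FB(M)\sim\kappa(M)$. Hence $FB(M)$ has
type $(P,m)$, and $t_{i,p}(FB(M))\sim t_{i,p}(M)^2$. By (B), $FB$ lifts to a morphism
$\widetilde{FB}\colon\Fix\to Y$ with $y_{i,p}\sim t_{i,p}(M)$. Put
$\Psi=\tilde\kappa^{-1}\circ\widetilde{FB}$.

Let $M'=\Psi(M)$. Then $t_{i,p}(M')\sim y_{i,p}\sim t_{i,p}(M)$ for $(i,p)\in I$. By
\eqref{block} and $t_{i,e_i}=1$, we get $t_{i,p}(M')\sim t_{i,p}(M)$ for all $i$ and all
$p\in\BB_i$. So $c_i(M')\sim c_i(M)$ for every cross ratio $c$, by Lemma~\ref{square}\,(2).
Cancelling these factors in
\[c(M')\prod_ic_i(M')\sim c(\kappa M')=c(FB(M))\sim c(M)\prod_ic_i(M)\]
gives $M'\sim M$. By Lemma~\ref{neumann}, $\Psi$ is an automorphism, and so
$\widetilde{FB}=\tilde\kappa\circ\Psi$ is an isomorphism. Connectedness was shown in
Lemma~\ref{space}.
\end{proof}

The proof also describes the Galois action and the field of definition of the fixed points.
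The operations in (1) below are of the kind called foldings in \cite{Yel1}.

\begin{corollary}
{\rm (1)} The sign change of $y_{i,p}$ acts on $\Fix$ by applying $s_i$ to the points in the
$i$-block of $p$ and leaving the other points in place.\\
{\rm (2)} Let $N$ be a $K$-rational point of $\Br$. Every point of $FB^{-1}(N)$ has field of
definition $K\big(\sqrt{t_{i,p}(N)}\mid(i,p)\in I\big)$.
\end{corollary}
\begin{proof}
(1). Let $M'$ be obtained from $M\in\Fix$ in this way. It satisfies $(R_i)$ by \eqref{block},
and $\kappa_iM'=\kappa_iM$. By Lemma~\ref{square}, $M'\in\Fix$ and
$t_{j,q}(M')\sim t_{j,q}(M)$ for $j\neq i$. The generators $s_j$ belonging to the block are
replaced by $s_is_js_i$. So $\Gamma$ and the orbits of the fixed points do not change, and
$FB(M')=FB(M)$. Among the coordinates $y$, only $y_{i,p}$ changes sign. Statement (2) is read
off from the equations of $Y$.
\end{proof}

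\section{\rm Examples of genus two and three}\label{S6}

\subsection{\rm Genus two}
For the configurations (a), (b), (c) of \cite[Figure 1]{vdP-T}, the triple $(n_0,n_1,n_2)$ is
$(1,1,1)$, $(1,2,1)$, $(1,2,1)$. So $FB$ has degree $1$, $2$, $2$.

In case (b), normalize $a_0=0$, $a_1=1$, $a_2=\infty$. The restricted fixed points are those
with $0<|b_0|<1<|b_2|$ and $|b_1|=|b_1-1|=|b_1+1|=1$. For $c=(b_0,a_1;a_0,a_2)=b_0$ one finds
$c_0\sim2$, $c_1\sim2b_1/(1+b_1)$ and $c_2\sim1$. Treating $b_1$ and $b_2$ in the same way,
Proposition~\ref{leading} gives the leading terms
\[(b_0,b_1,b_2)\mapsto\Big(\frac{4b_1}{1+b_1}\,b_0,\ \ b_1^2,\ \ \frac{1+b_1}{4}\,b_2\Big)\]
of $FB$, in agreement with \cite[\S8.2]{vdP-T}.

\subsection{\rm Genus three}
Number the ten configurations as in \cite[Figure 2]{vdP-T}. Counting blocks gives
\[\begin{array}{l|c|c}
\text{configuration}&\text{the numbers }n_i&\text{Galois group}\\ \hline
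1,\ 2,\ 3&1,1,2,2&\{\pm1\}^2\\
4,\ 7,\ 8&1,1,1,3&\{\pm1\}^2\\
5,\ 6&1,1,1,2&\{\pm1\}\\
9,\ 10&1,1,1,1&\{1\}
\end{array}\]
The groups for the numbers 1, 4, 8 and 10 are those computed in \cite[\S9]{vdP-T}.

\end{document}
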